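\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Reductions of Gauss--Codazzi--Ricci equations\\ to coupled sixth Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
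We determine the reductions of the Gauss--Codazzi--Ricci equations of isothermic surfaces by a one-parameter group of conformal symmetries, in a space form of any dimension. Apart from autonomous and linear cases, the reduced system in even dimension $n$ is integrated by Sasano's coupled Painlev\'e VI system of type $D_n^{(1)}$, with all its $n$ parameters free. Dimension four yields the complete sixth Painlev\'e equation, while dimension three forces the two constraints met by Conte and Grundland. The complete equation is also obtained for real surfaces of $\RR^3$, by a symmetry reduction of the $\Omega$-surfaces of Demoulin.
\end{abstract}

\noindent MSC: 53A05, 53A07, 34M55.

\tableofcontents

\section{Introduction}

Let $\bF(x,y)$ be a conformal immersion into $\RR^n$, and let $\Phi=(\be_1,\dots,\be_n)$ be an orthonormal moving frame such that
\[
\D\bF=e^{u/2}(\be_1\,\D x+\be_2\,\D y).
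\]
The surface is \emph{isothermic}, with isothermic coordinates $(x,y)$, when its second fundamental form is diagonal. The skew-symmetric matrix $\omega=\Phi^{-1}\D\Phi$ then obeys
\begin{equation}\label{iso}
\omega_{12}=\tfrac12(u_y\,\D x-u_x\,\D y),\qquad
\omega_{1\nu}\wedge\D x=\omega_{2\nu}\wedge\D y=0\quad(\nu\ge3),
\end{equation}
and the Gauss--Codazzi--Ricci equations read
\begin{equation}\label{GCR}
\D\omega+\omega\wedge\omega=0 .
\end{equation}
Conversely, a solution of (\ref{iso})--(\ref{GCR}) determines $\bF$ up to a rigid motion. The same formulae describe spacelike surfaces of Minkowski space $\RR^{3,1}$, and \emph{complex} surfaces, that is, holomorphic maps into $\CC^n$ with its bilinear scalar product. Our statements are local unless a domain is specified.

For $n=3$, Conte and Grundland \cite{CG2016} found a symmetry reduction of these equations whose general solution is expressed with the sixth Painlev\'e function P6. The four exponents $\theta_\infty,\theta_0,\theta_1,\theta_X$ of their solution obey two constraints, and their linear representation has no spectral parameter. They proposed to remove the two constraints.

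We show that their theorem is the lowest case of a result valid in every dimension. For $n$ even, the reduction is integrated by Sasano's system of type $D_n^{(1)}$, a Hamiltonian system of order $n-2$ recalled in Appendix \ref{app}. Every solution of this system occurs, for all values of its $n$ parameters. These parameters have a geometric meaning: they are the dilation rate $1+g$ of the symmetry, the eigenvalues $\pm\lambda_j$ of its rotational part, and the eigenvalues $\pm\mu_j$ of its action on parallel normal fields. For $n=4$ the system is the complete P6, with
\begin{equation}\label{theta}
(\theta_\infty,\theta_0,\theta_1,\theta_X)=
\Bigl(\frac{1+g+\mu_1}{2},\ \frac{\lambda_2-\lambda_1}{2},\ -\frac{\lambda_1+\lambda_2}{2},\ \frac{1-g+\mu_1}{2}\Bigr).
\end{equation}

Section \ref{previous} reviews earlier work. In section \ref{sym} we classify the conformal symmetries, and in sections \ref{red}--\ref{integration} we state and prove the main result, Theorem \ref{main}. Section \ref{transl} treats the remaining symmetries. Section \ref{low} specializes to P6 and shows that, in dimension three, no choice of conformal symmetry removes the two constraints. In section \ref{omega} we remove them in $\RR^3$ by passing from isothermic surfaces to $\Omega$-surfaces (Theorem \ref{thmOmega}). Section \ref{lax} supplies the spectral parameter.

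\section{Earlier solutions involving P6}\label{previous}

Bonnet surfaces \cite{Bonnet} were integrated with P6 by Bobenko and Eitner \cite{BE1998,BE2000}, and their duals by Bobenko, Eitner and Kitaev \cite{BEK}. Like the solution of \cite{CG2016}, these leave at most two exponents free. For recent work on Bonnet surfaces, see \cite{CG2025,DC}.

The complete P6 was reached by Conte \cite{Conte2017}. He extrapolated the moving frame of Bonnet surfaces to a Lax pair of the generic P6, then converted this pair back to the frame of an analytic surface in a three-dimensional space form. Here we start instead from a classical class of surfaces, impose a symmetry, and find all the invariant surfaces. The complete P6 then appears as the first member of an infinite sequence.

This sequence was introduced by Sasano \cite{Sasano}. Fuji and Suzuki \cite{FS} derived it from a Drinfeld--Sokolov hierarchy, with a Lax pair of order $2n$, and a Fuchsian description was given in \cite{FISS}. We know of no earlier occurrence of it in the theory of surfaces for $n>4$.

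Several ingredients below have antecedents. The linear system of isothermic surfaces is due to \cite{CGS,BHPP}, and to \cite{Burstall,Schief} in higher codimension. Our passage from $\mathfrak{so}(n)$ to a chain of second order matrices was suggested by the twisted Yangian description of the restriction from $\mathfrak{so}(n)$ to $\mathfrak{so}(n-2)$ \cite[Chap.~9]{Molev}. For $n=4$, it is related to the gyrostat form of P6 \cite{LOZ} and to the derivation of P6 from a hierarchy of type $A_3^{(1)}$ \cite{FSA}. The proofs do not depend on these works.

\section{Conformal symmetries and reductions}

\subsection{Symmetries of an isothermic surface}\label{sym}

The isothermic property is conformally invariant, so all space forms and all their one-parameter groups can be handled together.

\begin{proposition}\label{normal}
Let a real, umbilic-free isothermic surface in a space form of dimension $d\ge3$ be tangent to a conformal vector field which does not vanish on it. Let $n$ be the even one of $d,d+1$. After a conformal map into $\RR^n$, and a normalization of the field and of the isothermic coordinates,
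\begin{equation}\label{equiv}
E\bF=(1+g+A)\bF+\bF_0 .
\end{equation}
Here the scalar $g$, the skew-symmetric matrix $A$ and the vector $\bF_0$ are constant, and $E$ is one of
\[
\text{\rm(a)}\ \ x\partial_x+y\partial_y,\qquad
\text{\rm(b)}\ \ \cos\ph_0\,\partial_x+\sin\ph_0\,\partial_y\ \ (0<\ph_0<\pi/2),\qquad
\text{\rm(c)}\ \ \partial_x .
\]
\end{proposition}

\begin{proof}
The space form is locally conformal to $\mathbb S^d\subset\mathbb S^n$. By Liouville's theorem, the field extends to a M\"obius field of $\mathbb S^n$ tangent to $\mathbb S^d$. As $n$ is even, this field has a zero. Sending the zero to infinity makes the field an infinitesimal similarity, which gives (\ref{equiv}).

The flow of $E$ preserves both families of curvature lines, so $E=E_1(x)\partial_x+E_2(y)\partial_y$. It is conformal, so $E_1'=E_2'$ is a constant. If this constant is nonzero we get (a), otherwise (b) or (c).
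\end{proof}

An isothermic surface, real or complex, which obeys (\ref{equiv}) with $E$ of type (a) will be called \emph{spiral}. It is allowed to have umbilics.

\subsection{Reduction}\label{red}

Put $x=r\cos\ph$, $y=r\sin\ph$, with $xy\ne0$. In the real case we may take $0<\ph<\pi/2$. A prime denotes $\D/\D\ph$, and
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad D=\diag(-\tan\ph,\cot\ph),\qquad K=JD .
\]

\begin{proposition}\label{reduction}
Spiral surfaces correspond to the solutions of
\begin{equation}\label{LB}
L'=[L,B],\qquad
L=\begin{pmatrix}\sigma J&W\\-W^\top&M\end{pmatrix},\qquad
B=\begin{pmatrix}-gJ&DW\\-W^\top D&0\end{pmatrix},
\end{equation}
where $\sigma$ is a scalar, $W$ is $2\times(n-2)$ and $M^\top=-M$. The correspondence is
\begin{equation}\label{forms}
\omega=L\,\frac{\D r}{r}+B\,\D\ph,\qquad u=2g\log r+2\int\sigma\,\D\ph .
\end{equation}
\end{proposition}

\begin{proof}
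Differentiating (\ref{equiv}) gives $ru_r=2g$ and $r\partial_r\be_j=A\be_j$ for $j=1,2$. Choose the normals parallel along an arc $r=r_0$, and transport them by $(r/r_0)^A$. Then $\omega$ has the form (\ref{forms}), where $L=\Phi^{-1}A\Phi$ and $B$ only depend on $\ph$, and the normal block of $B$ vanishes. Since
\[
\D x=x\frac{\D r}{r}-y\,\D\ph,\qquad \D y=y\frac{\D r}{r}+x\,\D\ph,\qquad
\omega_{12}=\frac{u_\ph}{2}\frac{\D r}{r}-g\,\D\ph,
\]
conditions (\ref{iso}) give the other blocks, and (\ref{GCR}) becomes $L'=[L,B]$.

Conversely, (\ref{LB})--(\ref{forms}) imply (\ref{iso})--(\ref{GCR}). The matrix $A=\Phi L\Phi^{-1}$ is constant, and $r\partial_r$ acts as $g+A$ on $\bF_x$ and $\bF_y$. This gives (\ref{equiv}).
\end{proof}

Written in blocks, the reduced system is
\begin{equation}\label{blocks}
\sigma'J=[D,WW^\top],\qquad W'=(gJ+\sigma K)W-DWM,\qquad M'=0 .
\end{equation}
Let $n=2m+2\ge4$. The eigenvalues $\pm\lambda_1,\dots,\pm\lambda_{m+1}$ of $L$ and $\pm\mu_1,\dots,\pm\mu_m$ of $M$ are first integrals. Define
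\begin{equation}\label{X}
X=\frac1{1-e^{4i\ph}}=\frac12+\frac i2\cot2\ph,\qquad\text{so that}\quad X'=4iX(X-1),
\end{equation}
and
\begin{equation}\label{alpha}
\begin{aligned}
&2\alpha_0=1-g+\mu_1, && 2\alpha_1=1+g+\mu_1,\\
&2\alpha_{2j}=\lambda_j-\mu_j\quad(1\le j\le m), && 2\alpha_{2j+1}=\mu_{j+1}-\lambda_j\quad(1\le j<m),\\
&2\alpha_{2m+1}=-\lambda_m-\lambda_{m+1}, && 2\alpha_{2m+2}=\lambda_{m+1}-\lambda_m .
\end{aligned}
\end{equation}
These formulae map $(g,\lambda,\mu)\in\CC^n$ bijectively onto the parameter space (\ref{sum}) of Sasano's system (\ref{Sasano}).

\begin{theorem}\label{main}
Let $n=2m+2\ge4$.
\begin{enumerate}
\item[\rm(i)] Every real spiral surface of $\RR^n$ defines a solution $(q_j,p_j)_{1\le j\le m}$ of Sasano's system with parameters (\ref{alpha}), for a suitable choice of the order and signs of the eigenvalues. So does every complex spiral surface with $L$ and $M$ diagonalizable. The metric is given by (\ref{forms}) and
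\begin{equation}\label{sigma}
\sigma=i\lambda_{m+1}+4i\sum_{j=1}^m\Bigl[q_j(q_j-1)p_j+\alpha_{2j}\bigl(q_j-\tfrac12\bigr)\Bigr],
\end{equation}
and the whole matrix $L$ is recovered from the solution by quadratures.
\item[\rm(ii)] For all complex values of the parameters, every solution of Sasano's system arises by the same construction from a complex spiral surface.
\item[\rm(iii)] A real spiral surface extends analytically to the quadrant $x,y>0$, and is determined up to similarity by its parameters and its solution. The $n$ parameters $(g,\lambda,\mu)$ of real surfaces obey no common algebraic relation.
\end{enumerate}
\end{theorem}

\subsection{Lowering the dimension by two}

In this section $L$ and $B$ act on an orthogonal sum $\CC^2\oplus\cN$, where $\cN$ carries any nondegenerate symmetric bilinear form. We also allow $g$ to depend on $\ph$, which does not affect (\ref{blocks}).

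Given a solution of (\ref{LB}), take a constant vector $w\in\cN$ and a solution $v$ of $v'=-Bv$ such that
\begin{equation}\label{vw}
\ip ww=\ip vv=0,\qquad Mw=\mu w,\qquad Lv=-\lambda v,\qquad \tau:=\ip vw\ne0 .
\end{equation}
If these conditions hold at one point, they hold nearby, because $B$ is skew and $L$ commutes with $\D/\D\ph+B$. Let $a$ be the $\CC^2$-component of $v/\tau$, and put
\[
b=Ww\in\CC^2,\qquad R=ba^\top .
\]
Write $w^\perp/\CC w=\CC^2\oplus\cN_1$, with $\cN_1=(\cN\cap w^\perp)/\CC w$. The map
\[
\xi\mapsto\hat\xi=\xi-\tau^{-1}\ip\xi v\,w
\]
is an isometry of this space onto $\{v,w\}^\perp$. Define skew operators $L_1,B_1$ on $\CC^2\oplus\cN_1$ by
\begin{equation}\label{compress}
\ip{\xi}{L_1\zeta}=\ip{\hat\xi}{L\hat\zeta},\qquad
\ip{\xi}{B_1\zeta}=\ip{\hat\xi}{B\hat\zeta}.
\end{equation}

\begin{lemma}\label{descent}
The pair $L_1,B_1$ is again a solution of (\ref{LB}). The operator $L_1$ is conjugate to the one induced by $L$ on $v^\perp/\CC v$, its block $M_1$ is induced by $M$ on $\cN_1$, and
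\begin{equation}\label{shift}
W_1\xi=W\hat\xi,\qquad \sigma_1=\sigma+\tr JR,\qquad g_1=g-\tr KR,\qquad \tr R=\lambda-\mu .
\end{equation}
Moreover
\begin{equation}\label{ab}
b'=Zb,\qquad a'=-Z^\top a,\qquad
Z=\frac{g+g_1}{2}J+\frac{\sigma+\sigma_1}{2}K-\frac{\lambda+\mu}{2}D+\frac12\tr DR .
\end{equation}
\end{lemma}

\begin{proof}
The commuting operators $L$ and $\D/\D\ph+B$ act on $v^\perp/\CC v$. We identify this space with $\CC^2\oplus\cN_1$ through $\xi\mapsto\hat\xi$. For $\zeta$ constant, $\hat\zeta'$ is a multiple of $w$, hence orthogonal to every $\hat\xi$. The induced operators are therefore $L_1$ and $\D/\D\ph+B_1$, and so $L_1'=[L_1,B_1]$.

To compute the blocks, note that $Lw=b+\mu w$ and $Bw=Db$. If $\zeta\in\cN_1$, then $\hat\zeta\in\cN\cap w^\perp$, a space which $M$ preserves, and
\[
L\hat\zeta=W\hat\zeta+M\hat\zeta,\qquad B\hat\zeta=DW\hat\zeta .
\]
This gives $W_1$ and $M_1$, and shows that the corresponding blocks of $B_1$ are $DW_1$ and $0$. If $\xi\in\CC^2$, then $\hat\xi=\xi-(a^\top\xi)w$. Hence the upper left blocks of $L_1$ and $B_1$ are
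\[
\sigma J-R+R^\top,\qquad -gJ-DR+(DR)^\top .
\]
Since $Y^\top-Y=(\tr JY)J$ for any second order matrix $Y$, we obtain $\sigma_1$ and $g_1$. The equality $\ip v{Lw}=-\ip{Lv}w$ gives $a^\top b+\mu=\lambda$.

Put $C=gJ+\sigma K$ and $\delta=a^\top Db=\tr DR$. From (\ref{blocks}),
\begin{equation}\label{b}
b'=(C-\mu D)b .
\end{equation}
Write $v=\tau a+\nu$ with $\nu\in\cN$. The eigenvalue equation gives $W\nu=-(\lambda+\sigma J)\tau a$. Therefore
\[
(\tau a)'=gJ\tau a-DW\nu=-(C-\lambda D)^\top\tau a,\qquad \tau'=\ip v{Bw}=\tau\delta,
\]
that is, $(a^\top)'=-a^\top(C-\lambda D+\delta)$. On the other hand, a comparison of entries gives $[D,R]=(\tr JR)K-(\tr KR)J$, so that
\[
Z=C+\tfrac12[D,R]-\tfrac12(\lambda+\mu)D+\tfrac12\delta .
\]
With $a^\top b=\lambda-\mu$, this yields $Zb=(C-\mu D)b$ and $a^\top Z=a^\top(C-\lambda D+\delta)$, which proves (\ref{ab}).
\end{proof}

At a fixed value of $\ph$, the construction can be reversed.

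\begin{lemma}\label{ascent}
The operator $L$ is determined by $L_1,v,w,b,\mu$. Any skew operator $L_1$ on $\CC^2\oplus\cN_1$, together with any $a,b\in\CC^2$ and $\mu\in\CC$, comes from some $L,v,w$ satisfying (\ref{vw}). If $\cN_1=0$ and the data are real, then $L\in\mathfrak{so}(3,1)$ and $v,w$ can be taken real.
\end{lemma}

\begin{proof}
The whole space is the direct sum of $\{v,w\}^\perp$, $\CC v$ and $\CC w$. The skew form $\ip{\cdot}{L\,\cdot}$ is thus determined by (\ref{compress}) and by
\begin{equation}\label{Lvw}
Lv=-(\mu+a^\top b)v,\qquad Lw=b+\mu w .
\end{equation}
For existence, add to $\cN_1$ a plane spanned by isotropic vectors $w,w^*$ with $\ip w{w^*}=1$, and set $v=a+w^*-\frac12(a^\top a)w$. Then $v$ is isotropic and $\tau=1$. The prescriptions (\ref{Lvw}) satisfy $\ip v{Lv}=\ip w{Lw}=0$ and $\ip v{Lw}=-\ip w{Lv}$. Together with (\ref{compress}), they therefore define a skew form. For real data the added plane has signature $(1,1)$.
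\end{proof}

\subsection{Reduction, spiral case: integration}\label{integration}

Suppose that Lemma \ref{descent} has been applied $m$ times, starting from a constant $g_0=g$. Step $j$ leads from $(L_{j-1},g_{j-1},\sigma_{j-1})$ to $(L_j,g_j,\sigma_j)$, and involves $\lambda_j,\mu_j,a_j,b_j,R_j,Z_j$. It removes $\pm\lambda_j$ from the spectrum of $L$, and $\pm\mu_j$ from that of $M$. At the end, $L_m=\sigma_mJ$ commutes with $B_m=-g_mJ$. Hence $\sigma_m$ is constant, and we fix the last sign by $\sigma_m=i\lambda_{m+1}$.

By (\ref{ab}), $b_j$ vanishes either nowhere or identically. In the second case we define $(q_j,p_j)$ below from the pair $(0,b_j^*)$ instead of $(a_j,b_j)$, where $b_j^*$ is any nonzero solution of the equation for $b_j$. This changes neither $R_j$ nor (\ref{ab}).

The matrix
\[
G=\begin{pmatrix}e^{-i\ph}&ie^{-i\ph}\\-2i\sin\ph&2i\cos\ph\end{pmatrix}
\]
obeys $G'=GJ$. It sends the eigenvectors $(\cos\ph,\pm\sin\ph)^\top$ of $K$ to multiples of $(1,0)^\top$ and $(X,1)^\top$. With $D=-JK$, one finds
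\begin{equation}\label{conj}
GJG^{-1}=-i\begin{pmatrix}1&0\\2&-1\end{pmatrix},\quad
GKG^{-1}=\begin{pmatrix}1&-2X\\0&-1\end{pmatrix},\quad
GDG^{-1}=i\begin{pmatrix}1&-2X\\2&1-4X\end{pmatrix}.
\end{equation}
Since $a_j^\top b_j=2\alpha_{2j}$, we can define $q_j,p_j$ by
\begin{equation}\label{qp}
Gb_j=\beta_j\begin{pmatrix}q_j\\1\end{pmatrix},\qquad
a_j^\top G^{-1}=\frac2{\beta_j}\,\bigl(-p_j,\ q_jp_j+\alpha_{2j}\bigr).
\end{equation}
Exchanging the roles of the two components gives the chart (\ref{chart}) at $q_j=\infty$.

\begin{lemma}\label{hamilton}
The functions $q_j,p_j$ solve Sasano's system with parameters (\ref{alpha}), and (\ref{sigma}) holds.
\end{lemma}

\begin{proof}
We drop the index $j$ where possible and write $\alpha=\alpha_{2j}$. From (\ref{conj})--(\ref{qp}),
\[
\tr JR=-4i\cJ,\qquad \tr KR=-4\cK,\qquad \tr DR=4i\cD,
\]
where
\begin{gather*}
\cJ=q(q-1)p+\alpha\bigl(q-\tfrac12\bigr),\qquad \cK=(q-X)p+\tfrac12\alpha,\\
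\cD=(q^2-2Xq+X)p+\alpha\bigl(q+\tfrac12-2X\bigr).
\end{gather*}
Summing (\ref{shift}) gives
\begin{equation}\label{gsig}
g_j=g+4\sum_{l\le j}\cK_l,\qquad \sigma_j=i\lambda_{m+1}+4i\sum_{l>j}\cJ_l ,
\end{equation}
and the case $j=0$ is (\ref{sigma}).

With $Y=G(Z+J)G^{-1}$, equations (\ref{ab}) give
\begin{equation}\label{ric}
q'=Y_{12}+(Y_{11}-Y_{22})q-Y_{21}q^2,\qquad
p'=(Y_{22}-Y_{11})p+Y_{21}(2qp+\alpha).
\end{equation}
These are Hamilton's equations for $-\frac12\tr\bigl((Z+J)R\bigr)$, in which $Z$ is held fixed during differentiation. The same is true in the other chart. The scalar part of $Z$ does not contribute, since $\tr R$ is constant. By (\ref{X}) and (\ref{gsig}), the corresponding function for the derivation $X(X-1)\,\D/\D X$ is
\[
\Bigl[\frac{1+g}2+\cK_j+2\sum_{l<j}\cK_l\Bigr]\cJ_j
+\Bigl[\frac{\lambda_{m+1}}2+\cJ_j+2\sum_{l>j}\cJ_l\Bigr]\cK_j
+\Bigl[\frac{\lambda_j+\mu_j}4\Bigr]\cD_j ,
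\]
with the brackets held fixed. These brackets are the partial derivatives, with respect to $\cJ_j,\cK_j,\cD_j$, of
\[
\widetilde H=\sum_j\Bigl(\cK_j\cJ_j+\frac{1+g}2\cJ_j+\frac{\lambda_{m+1}}2\cK_j+\frac{\lambda_j+\mu_j}4\cD_j\Bigr)+2\sum_{j<l}\cK_j\cJ_l .
\]
By the chain rule, $\widetilde H$ is a Hamiltonian for the whole system.

It remains to compare $\widetilde H$ with (\ref{H}), modulo functions of $X$. The term $2\cK_j\cJ_l$ equals the coupling term of (\ref{H}) plus $\alpha_{2j}\cJ_l-\alpha_{2l}\cK_j$ plus a constant. What is left for the index $j$ is
\[
\cK\cJ+c_1\cJ+c_2\cK+\frac{\lambda_j+\mu_j}4\cD,\qquad
c_1=\frac{1+g}2+\sum_{l<j}\alpha_{2l},\quad
c_2=\frac{\lambda_{m+1}}2-\sum_{l>j}\alpha_{2l}.
\]
Its coefficient of $p^2$ is $q(q-1)(q-X)$. Its coefficient of $p$ is quadratic in $q$, and takes at $q=0,1,X$ the values
\[
-X\Bigl(c_2-\frac{\lambda_j}2\Bigr),\qquad
(1-X)\Bigl(c_2+\frac{\lambda_j}2\Bigr),\qquad
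X(X-1)\Bigl(c_1-\frac{\mu_j}2\Bigr).
\]
Its term free of $p$ is $\alpha(c_1+\lambda_j/2)q$. It is therefore of the form (\ref{Hj}), with
\[
\theta_{0,j}=c_2-\frac{\lambda_j}2,\quad
\theta_{1,j}=-c_2-\frac{\lambda_j}2,\quad
\theta_{X,j}=1-c_1+\frac{\mu_j}2,\quad
\theta_{\infty,j}=c_1+\frac{\mu_j}2 .
\]
These values agree with (\ref{thetaj}), because $\mu_{l+1}-\mu_l=2(\alpha_{2l}+\alpha_{2l+1})$ and $\lambda_l-\lambda_{l-1}=2(\alpha_{2l-1}+\alpha_{2l})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Real skew-symmetric matrices are diagonalizable over $\CC$, so the real case is included in the complex one. A diagonalizable skew operator in even dimension has a spanning set of isotropic eigenvectors. Indeed, eigenvectors with a nonzero eigenvalue are isotropic, and the kernel is nondegenerate of even dimension.

Fix a value of $\ph$, and choose an isotropic eigenvector $w$ of $M$. Some isotropic eigenvector $v$ of $L$ is not orthogonal to $w$, so (\ref{vw}) holds. The operators $L_1$ and $M_1$ are induced on subquotients, hence are again diagonalizable. Lemma \ref{descent} can therefore be applied $m$ times, and Lemma \ref{hamilton} gives the solution.

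This solution determines all the $R_j$ and $Z_j$, as well as $L_m$. We show that one step, say from $L_1$ back to $L$, only requires quadratures. The function $q$ gives the direction of one solution of the second order linear system $b'=Zb$. This system and its adjoint are thus solved by quadratures, which gives $a$ and $b$. For constant $\xi\in\cN\cap w^\perp$ we have $\ip\xi v'=\tau a^\top DW\xi$, and so
\[
\bigl(\ip\xi v/\tau\bigr)'=a^\top DW_1\xi .
\]
Further quadratures therefore give $v/\tau$ modulo $w$, and the isotropy of $v$ fixes the multiple of $w$. Lemma \ref{ascent} then gives $L$.

(ii) At one point, represent the given solution by vectors $a_j,b_j$ as in (\ref{qp}). Starting from $L_m=i\lambda_{m+1}J$, apply Lemma \ref{ascent} $m$ times, and use the result as initial value for (\ref{LB}). Near that point Lemma \ref{descent} applies $m$ times, with the vectors supplied by Lemma \ref{ascent} as initial values. By Lemma \ref{hamilton} it yields a solution of Sasano's system with the prescribed parameters and initial value. By uniqueness, this is the given solution.

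(iii) For a real solution, the first integral $\tr L^2$ bounds $L$. Hence $L$ exists and is analytic on $0<\ph<\pi/2$, and (\ref{forms}) defines the surface on the whole quadrant.

Let $\Gamma(s)$ and $\Gamma_1(s)$ be the upper left blocks of $(s-L)^{-1}$ and $(s-L_1)^{-1}$. For $\xi\in\CC^2$,
\[
\hat\xi=T(s)\xi-\frac{a^\top\xi}{s-\mu}(s-L)w,\qquad T(s)=1-\frac R{s-\mu}.
\]
Insert this in $\ip{\hat\xi}{(s-L)^{-1}\hat\zeta}$, with $-s$ for $\hat\xi$ and $s$ for $\hat\zeta$. Since $w$ is isotropic and orthogonal to $\CC^2$, we get $\Gamma_1(s)=T(-s)^\top\Gamma(s)T(s)$. By induction, the parameters and the solution determine $\Gamma(s)$, and so all the scalar products $\ip{L^j\xi}{L^l\zeta}$ with $\xi,\zeta\in\RR^2$.

At a fixed $\ph$, let $\mathcal Z$ be the span of the vectors $L^j\xi$. The restriction of $L$ to $\mathcal Z$ is thus known, up to an isometry fixing $\RR^2$. The splitting $\mathcal Z\oplus\mathcal Z^\perp$ is preserved by (\ref{LB}), and the block on $\mathcal Z^\perp$ has no effect on $\be_1,\be_2$. Hence $\D\bF$ is determined up to an orthogonal map and the additive constant in $u$.

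Finally, suppose that a nonzero polynomial vanishes on the parameters of all real surfaces. Multiply together its images under the signed permutations of the $\lambda_j$ and of the $\mu_j$. The product is a nonzero polynomial in $g$ and in the coefficients of the characteristic polynomials of $L$ and $M$. It vanishes for all real $(g,L)$, hence for all complex $(g,L)$. This contradicts (ii).
\end{proof}

\subsection{Reduction, translation cases}\label{transl}

In cases (b) and (c) of Proposition \ref{normal}, we choose the frame as in Proposition \ref{reduction}. One now has $Eu=2\gamma$, with $\gamma=1+g$.

In case (b), put $x+iy=e^{i\ph_0}(\tilde x+i\tilde y)$ and $\omega=L\,\D\tilde x+B\,\D\tilde y$. Conditions (\ref{iso})--(\ref{GCR}) give (\ref{LB}) in the variable $\tilde y$, with $\gamma$ in place of $g$ and with the constant matrix $D(\ph_0)$. Lemmas \ref{descent} and \ref{ascent} do not use the dependence of $D$ on $\ph$. In Lemma \ref{hamilton}, $G$ becomes constant, and the loss of the term $G'=GJ$ compensates the change from $g$ to $\gamma$. Parts (i) and (ii) of Theorem \ref{main} therefore hold for the autonomous system
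\[
\frac{\D q_j}{\D\tilde y}=4i\frac{\partial H}{\partial p_j},\qquad
\frac{\D p_j}{\D\tilde y}=-4i\frac{\partial H}{\partial q_j},\qquad X=X(\ph_0),
\]
with the same parameters (\ref{alpha}).

In case (c), put $\omega=L\,\D x+B\,\D y$. By (\ref{iso}), the upper right block of $L$ has rows $\ell^\top,0$, and that of $B$ has rows $0,h^\top$. Equation (\ref{GCR}) reads
\[
M_y=0,\qquad \sigma_y=-\ell^\top h,\qquad \ell_y=\sigma h,\qquad \gamma\ell=Mh .
\]
If $\gamma=0$, then $h(y)\in\ker M$ is arbitrary, and $(\sigma,\ell)$ obeys a linear system. If $\gamma\ne0$, then $\ell^\top h=0$, so $\sigma$ is constant and the system reduces to $Mh_y=\gamma\sigma h$, which is again linear.

\subsection{Dimensions four and three}\label{low}

Let $n=4$, and let $k_1,k_2$ be the principal curvatures along the isotropic normal $\Phi w$. Then $b=-re^{u/2}(k_1\cos\ph,\ k_2\sin\ph)^\top$. If $k_1\neq k_2$, formula (\ref{qp}) gives
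\begin{equation}\label{qk}
q=X+\frac{i}{2\sin2\ph}\,\frac{k_1+k_2}{k_1-k_2}.
\end{equation}

\begin{corollary}\label{four}
On a spiral surface of $\RR^4$ with $k_1\ne k_2$, the function (\ref{qk}) solves P6 with exponents (\ref{theta}), unless it is identically $0$, $1$ or $X$. Every solution of every P6 equation arises from a complex spiral surface. For real surfaces $g$ is an arbitrary real number, and the spectra which occur are exactly the imaginary ones with $|\mu_1|\le\max(|\lambda_1|,|\lambda_2|)$.
\end{corollary}

\begin{proof}
The first two statements are Theorem \ref{main} for $m=1$. For the last one, $|\mu_1|=|\ip{\be_3}{A\be_4}|$. The frame at one point is arbitrary, so this number takes all values from $0$ to the operator norm of $A$.
\end{proof}

\begin{corollary}\label{three}
Let $d=3$ in Proposition \ref{normal}, case {\rm(a)}. Whatever the space form and the symmetry, the exponents (\ref{theta}) obey
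\[
\theta_\infty+\theta_X=1,\qquad \theta_\infty(\theta_0^2-\theta_1^2)=0 .
\]
\end{corollary}

\begin{proof}
The surface lies in a hyperplane or a sphere of $\RR^4$ which the group preserves. The unit normal of this hypersurface is a parallel normal field of the surface and is transported by the group, so $M=0$. An invariant hyperplane forces $\det A=0$, that is, $\lambda_1\lambda_2=0$. An invariant sphere forces $1+g=0$.
\end{proof}

For a hyperplane, (\ref{qk}) and (\ref{theta}) are the solution and the exponents of \cite[\S3.2.1]{CG2016}. For a sphere, they have the exponents $\theta_\infty=0$, $\theta_X=1$ of Bonnet surfaces \cite{Conte2017}.

\subsection{Reduction of $\Omega$-surfaces in $\RR^3$}\label{omega}

Let $\bff$ be a real, umbilic-free surface of $\RR^3$ in curvature line coordinates, with metric $h_1^2\D x^2+h_2^2\D y^2$, unit normal $\bN$ and principal curvatures $\kappa_1,\kappa_2$. We choose the sign of $h_2$ so that $\chi=h_1\kappa_1-h_2\kappa_2\ne0$. Demoulin's equation \cite{Demoulin,Pember} is, in suitably normalized coordinates,
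\begin{equation}\label{Dem}
\D\varpi=0,\qquad
\varpi=\frac{h_1}{h_2}\,\frac{\kappa_{1,x}}{\kappa_1-\kappa_2}\,\D x-\frac{h_2}{h_1}\,\frac{\kappa_{2,y}}{\kappa_1-\kappa_2}\,\D y .
\end{equation}
Its solutions are $\Omega$-surfaces, and they include the isothermic surfaces.

An oriented sphere, given by its centre and signed radius, is a point of $\RR^{3,1}$. The spheres tangent to $\bff$ at a point form the null line $\rho\mapsto(\bff+\rho\bN,\rho)$. The similarities of $\RR^{3,1}$ permute null lines, and so act on surfaces by contact transformations. They form the extended Laguerre group, which contains the similarities of $\RR^3$. We call $\bff$ a \emph{spiral $\Omega$-surface} if it obeys (\ref{Dem}) and the dilations of $(x,y)$ are induced by a one-parameter subgroup of this group.

\begin{theorem}\label{thmOmega}
On a spiral $\Omega$-surface, the function
\begin{equation}\label{qOmega}
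q=X+\frac{i}{2\sin2\ph}\,\frac{h_1\kappa_1+h_2\kappa_2}{h_1\kappa_1-h_2\kappa_2}
\end{equation}
only depends on $X$. Unless $q\equiv X$, it solves P6 with exponents such that
\begin{equation}\label{realform}
\theta_\infty\in\RR,\qquad\theta_X\in\RR,\qquad\theta_1=\overline{\theta_0}\in\CC .
\end{equation}
Conversely, take any exponents (\ref{realform}) and any solution of P6 with $\operatorname{Re}q=\frac12$ on an interval of the line $\operatorname{Re}X=\frac12$. Near each point where $q\ne X,\infty$, this solution comes from a real spiral $\Omega$-surface of $\RR^3$.
\end{theorem}

\begin{proof}
We first rederive Demoulin's link with isothermic congruences of spheres. Put $\bn=(\bN,1)$ and $\bF=(\bff,0)+\rho\,\bn$, with $\rho$ a function. The metric of $\bF$ is
\[
h_1^2(1-\rho\kappa_1)^2\D x^2+h_2^2(1-\rho\kappa_2)^2\D y^2 .
\]
At each point it is conformal for at most two values of $\rho$. We take $\rho=(h_1-h_2)/\chi$, for which
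\begin{equation}\label{rho}
(1-\rho\kappa_1)\chi=h_2(\kappa_1-\kappa_2),\qquad (1-\rho\kappa_2)\chi=h_1(\kappa_1-\kappa_2).
\end{equation}
Thus $\bF$ is a spacelike conformal immersion with null normal $\bn$. With $k_j=\kappa_j/(1-\rho\kappa_j)$,
\[
\bn_x=-k_1(\bF_x-\rho_x\bn),\qquad \bn_y=-k_2(\bF_y-\rho_y\bn).
\]
So the shape operator of $\bn$ is diagonal, with distinct eigenvalues in the ratio $k_1:k_2=h_1\kappa_1:h_2\kappa_2$. The normal connection form is $\vartheta=k_1\rho_x\D x+k_2\rho_y\D y$.

The Codazzi equation $(h_2\kappa_2)_x=\kappa_1h_{2,x}$ gives $\chi_x=h_1\kappa_{1,x}+\kappa_1(\rho\chi)_x$. With (\ref{rho}) and the analogous relation in $y$, this becomes
\[
\D\chi/\chi=\varpi+\vartheta .
\]
Hence (\ref{Dem}) holds if and only if the normal bundle of $\bF$ is flat. By the Ricci equation, this means that all shape operators commute with that of $\bn$, that is, $\bF$ is isothermic.

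Now let $\bff$ be a spiral $\Omega$-surface. The group carries $\bF$ to conformal sections of the same family of null lines, and by continuity it preserves $\bF$. So $\bF$ is a spiral surface of $\RR^{3,1}$. In its frame, $\bn$ has the direction of a constant real null vector $w$, which is an eigenvector of $M\in\mathfrak{so}(1,1)$ with a real eigenvalue $\mu_1$. Since $k_1\ne k_2$, we have $b\ne0$.

Like any element of $\mathfrak{so}(3,1)$, the operator $L$ has a real null eigenvector $v$. It is not proportional to $w$, because $b\ne0$, and therefore $\ip vw\ne0$. Lemmas \ref{descent} and \ref{hamilton} apply, with $g,\mu_1,\lambda_1$ and $\sigma_1=i\lambda_2$ real. Formula (\ref{theta}) gives (\ref{realform}), and (\ref{qk}) gives (\ref{qOmega}). As $\operatorname{Re}q=\frac12$, the values $0$ and $1$ do not occur.

For the converse, (\ref{theta}) and (\ref{realform}) define real numbers $g,\mu_1,\lambda_1,\sigma_1$. At the chosen point, $\operatorname{Re}q=\frac12$ means by (\ref{qk}) that $b$ can be taken real. Equations (\ref{b}) and (\ref{conj}) give
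\[
q'=2i(1+g)q(q-1)+2\sigma(q-X)+2i\mu_1\bigl[(q-X)^2-X(X-1)\bigr].
\]
For the given solution, $q'$ and $q-X\ne0$ are imaginary, while $q(q-1)$ and $X(X-1)$ are real. This relation therefore determines a real initial value of $\sigma$. The conditions $a^\top b=\lambda_1-\mu_1$ and $a^\top Jb=\sigma_1-\sigma$ then determine a real $a$.

By Lemma \ref{ascent} we obtain an initial value in $\mathfrak{so}(3,1)$ for (\ref{LB}), hence a real spacelike spiral surface $\bF$ of $\RR^{3,1}$. Its function (\ref{qk}) solves the given P6 with the given initial data, so it equals $q$. Let $\bn=(\bN,1)$ be the normal in the direction $w$. Write $\bF=(\bff,0)+\rho\bn$, after a translation which makes $\rho$ vanish at the base point. Near this point $\bff$ is an immersion with normal $\bN$, and
\[
(1+\rho k_1)\bN_x=-k_1\bff_x,\qquad (1+\rho k_2)\bN_y=-k_2\bff_y,\qquad h_j=e^{u/2}(1+\rho k_j).
\]
Thus $(x,y)$ are curvature line coordinates, and $\bff$ has no umbilics since $k_1\ne k_2$. It obeys (\ref{Dem}) by the first part of the proof, and it inherits the symmetry of $(\bF,\bn)$.
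\end{proof}

Table \ref{table} lists the reductions of type (a).

\begin{table}[ht]
\centering
\caption{Spiral surfaces and their Painlev\'e systems.}\label{table}
\medskip
\begin{tabular}{|l|l|l|c|l|}
\hline
Surfaces & Space & System & Free parameters & Reference\\ \hline
isothermic & dimension 3 & P6 & 2 & \cite{CG2016}, Corollary \ref{three}\\
isothermic & $\RR^4$ & P6 & 4 & Corollary \ref{four}\\
$\Omega$-surfaces & $\RR^3$ & P6 & 4 & Theorem \ref{thmOmega}\\
isothermic & $\RR^n$, $n$ even & Sasano $D_n^{(1)}$ & $n$ & Theorem \ref{main}\\ \hline
\end{tabular}
\end{table}

\subsection{A linear representation with a spectral parameter}\label{lax}

The reduced moving frame has no spectral parameter. One appears if we reduce instead the linear system of \cite{CGS,Burstall,Schief}. With $\epsilon_\pm=(\cos\ph,\pm\sin\ph,0,\dots,0)^\top$, define the matrices of order $n+2$
\[
\mathbb L=\begin{pmatrix}-g&t\epsilon_-^\top&0\\ t\epsilon_+&L&-t\epsilon_-\\0&-t\epsilon_+^\top&g\end{pmatrix},\qquad
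\mathbb B=\begin{pmatrix}-\sigma&t\epsilon_-'^{\top}&0\\ t\epsilon_+'&B&-t\epsilon_-'\\0&-t\epsilon_+'^{\top}&\sigma\end{pmatrix}.
\]

\begin{proposition}
For every $n\ge3$ and every constant $g$, the reduced system (\ref{LB}) is the compatibility condition of the Lax pair $t\Psi_t=\Psi\mathbb L$, $\Psi_\ph=\Psi\mathbb B$.
\end{proposition}

\begin{proof}
The condition is $\mathbb L'-t\mathbb B_t=[\mathbb L,\mathbb B]$. At order $t^0$ it is (\ref{LB}). At order $t$ it reads $(L\pm g)\epsilon_\pm'=(B\pm\sigma)\epsilon_\pm$, which follows from $\epsilon_\pm'=\mp J\epsilon_\pm=D\epsilon_\pm$. At order $t^2$ it requires that $\epsilon_-^\top\epsilon_+'=\epsilon_+^\top\epsilon_-'$ and that $\epsilon_+\epsilon_-'^\top+\epsilon_-\epsilon_+'^\top$ be symmetric. Both hold because $D$ and $\epsilon_+\epsilon_-^\top+\epsilon_-\epsilon_+^\top$ are diagonal.
\end{proof}

The equation in $t$ has a Fuchsian singularity at $t=0$. The nonzero eigenvalues of $\mathbb L_t$ are $\pm\sqrt2\cos\ph$ and $\pm i\sqrt2\sin\ph$, so $t=\infty$ is an irregular singularity of Poincar\'e rank one. For $n=3$ this gives a Lax pair for the reduction of \cite{CG2016}.

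\section{Conclusion}

An umbilic-free real isothermic surface with a one-parameter group of conformal symmetries is governed by Sasano's system, by its autonomous version, or by linear equations. This holds in every space form and every codimension, with no genericity assumption. The two constraints on P6 found in \cite{CG2016} are forced as soon as the surface lies in an invariant hyperplane or sphere of $\RR^4$. They disappear for isothermic surfaces of $\RR^4$, and for $\Omega$-surfaces of $\RR^3$ under contact symmetries.

Two points are not settled here. Theorem \ref{main}(i) does not cover complex surfaces whose $L$ or $M$ is not diagonalizable. We have also not described, in the variables $q_j,p_j$, which solutions of Sasano's system give real surfaces of Euclidean $\RR^n$.

\appendix
\section{Hamiltonians of P6 and of Sasano's system}\label{app}

Let $n=2m+2$, and let $\alpha_0,\dots,\alpha_n$ be complex numbers with
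\begin{equation}\label{sum}
\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2m})+\alpha_{2m+1}+\alpha_{2m+2}=1 .
\end{equation}
The system of type $D_n^{(1)}$ \cite{Sasano} is
\begin{equation}\label{Sasano}
X(X-1)\frac{\D q_j}{\D X}=\frac{\partial H}{\partial p_j},\qquad
X(X-1)\frac{\D p_j}{\D X}=-\frac{\partial H}{\partial q_j},
\end{equation}
where the indices $j,l$ run from $1$ to $m$ and
\begin{align}
H&=\sum_jH_j+2\sum_{j<l}(q_j-X)p_j\,q_l\bigl[(q_l-1)p_l+\alpha_{2l}\bigr],\label{H}\\
H_j&=q_j(q_j-1)(q_j-X)\Bigl[p_j^2-\Bigl(\frac{\theta_{0,j}}{q_j}+\frac{\theta_{1,j}}{q_j-1}+\frac{\theta_{X,j}-1}{q_j-X}\Bigr)p_j\Bigr]
+\alpha_{2j}(\alpha_{2j}+\theta_{\infty,j})q_j .\label{Hj}
\end{align}
The exponents are\footnote{In the arXiv version of \cite{FS}, the terms $2\alpha_{2l}$ are printed in the other exponent of each pair. The form (\ref{thetaj}) is the one for which $q_j=q_{j+1}$ is invariant when $\alpha_{2j+1}=0$, as the Weyl group symmetry requires.}
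\begin{equation}\label{thetaj}
\begin{aligned}
\theta_{X,j}&=\alpha_0+\sum_{l<j}\alpha_{2l+1}, &
\theta_{\infty,j}&=\alpha_1+\sum_{l<j}(2\alpha_{2l}+\alpha_{2l+1}),\\
\theta_{0,j}&=\alpha_{2m+2}+\sum_{l>j}\alpha_{2l-1}, &
\theta_{1,j}&=\alpha_{2m+1}+\sum_{l>j}(\alpha_{2l-1}+2\alpha_{2l}).
\end{aligned}
\end{equation}
The Hamiltonian remains polynomial when any of the pairs $(q_j,p_j)$ are replaced by the canonical coordinates
\begin{equation}\label{chart}
\bigl(1/q_j,\ -q_j(q_jp_j+\alpha_{2j})\bigr).
\end{equation}
This is visible on $\widetilde H$, which is a polynomial in the entries of the $R_j$. We include these charts in the phase space, so that the value $q_j=\infty$ is allowed.

For $m=1$, the Hamiltonian (\ref{Hj}) is that of Malmquist and Okamoto \cite{Okamoto}. Unless $q$ is identically $0,1,X$ or $\infty$, the elimination of $p$ gives P6,
\begin{align*}
\frac{\D^2q}{\D X^2}={}&\frac12\Bigl(\frac1q+\frac1{q-1}+\frac1{q-X}\Bigr)\Bigl(\frac{\D q}{\D X}\Bigr)^2
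-\Bigl(\frac1X+\frac1{X-1}+\frac1{q-X}\Bigr)\frac{\D q}{\D X}\\
&+\frac{q(q-1)(q-X)}{2X^2(X-1)^2}\Bigl[\theta_\infty^2-\theta_0^2\frac X{q^2}+\theta_1^2\frac{X-1}{(q-1)^2}+(1-\theta_X^2)\frac{X(X-1)}{(q-X)^2}\Bigr],
\end{align*}
and every solution of P6 is obtained in this way.

\end{document}
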